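\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\Exp{{\mathbf E}}
\def\Pr{{\mathbf P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\F{{\mathcal F}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\hR{\hat R}
\def\tod{\stackrel{d}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rate of escape and the one-third law\\ for online softmax regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a linear softmax classifier is trained on fresh examples labelled by a linear rule, its weights escape to infinity. For continuous input distributions the loss has been predicted to decay like $t^{-1/3}$, whatever the details of the data. We prove this law, with exact constants, in any fixed dimension, for any number of classes, and for a broad class of input densities. For gradient flow, and for stochastic gradient descent with vanishing steps, the rescaled weights converge to the minimizer of an explicit boundary energy. This minimizer need not be parallel to the labelling weights. For constant steps of arbitrary size, under a rigidity condition on the labelling rule, we prove a strong law of large numbers for the weights and for the number of mistakes. We also obtain random limits for the loss and the classification error on the scale $t^{-1/3}$, and show that averaging the iterates reduces the error to $O(t^{-2/3+\eps})$.
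\end{abstract}

\section{Introduction}

The exponent $1/3$ entered the theory of online learning in the 1990s. For the perceptron algorithm with uniformly distributed inputs, Baum \cite{baum} showed that about $\eps^{-3}$ examples suffice to reach error $\eps$, and the methods of statistical mechanics gave a learning curve of order $t^{-1/3}$ (see e.g.~\cite{br}). It has recently reappeared as a proposed explanation of neural scaling laws. Liu, Liu, Pehlevan and Gore \cite{llpg} argued, from an asymptotic calculation and from experiments, that a softmax model trained by cross-entropy on sharply peaked labels has loss of order $t^{-1/3}$, and that this exponent is universal. K\"uhn, Thelge and Rosenow \cite{ktr} derived the same exponent in a solvable model of online stochastic gradient descent (SGD), for the classification error as well as the loss. To our knowledge, these predictions have not been proved for the stochastic algorithm with general data.

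The mechanism, which is described in \cite{ktr}, is as follows. Write the weights as $R\Theta+V$, where $\Theta$ is the unit vector that generates the labels and $V$ is orthogonal to $\Theta$. If $R$ is large and $V$ is of order $1$, an example matters only when it lies within distance about $1/R$ of a decision boundary. This has probability of order $1/R$. Such an example changes $V$ by an amount of order $1$, and $R$ by an amount of order $1/R$. So $R$ has drift of order $R^{-2}$, which suggests that it grows like $t^{1/3}$.

Three difficulties stand between this picture and a theorem. First, $V$ must be shown to remain of order $1$, although the update need not be a contraction when steps are large or inputs unbounded. Second, in fixed dimension $V$ never settles, and the drift of $R$ depends on it. Third, non-parallel weights may produce identical labels, so that even the direction of escape has to be determined.

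The behaviour is quite different from that on a finite separable sample. There the weights grow logarithmically, in the direction of maximal margin \cite{soudry,nss}. Our data have margin zero, and the maximal margin is replaced by a variational principle on the decision boundaries.

We state our results in Section \ref{sec:model}, and work out two examples in Section \ref{sec:ex}.

\section{Model, results, and discussion}
\label{sec:model}

\subsection{The model and main results}

Fix a dimension $d\ge2$ and a number of classes $K\ge2$. Let $\cW$ be the Euclidean space of tuples $W=(W^1,\ldots,W^K)$ of vectors in $\R^d$ with $\sum_kW^k=0$. The constraint loses nothing, since only the differences $W^j-W^k$ matter. Fix a \emph{teacher} $\Theta=(\theta^1,\ldots,\theta^K)\in\cW$ with $\|\Theta\|=1$, and let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.~random vectors in $\R^d$. We always assume the following.
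\begin{itemize}
\item[(A0)] The law of $\xi$ has a continuous density $f$, with $f(0)>0$ and $\sup_x\|x\|^nf(x)<\infty$ for every $n$.
\item[(A1)] The $\theta^k$ are distinct, and each is a vertex of their convex hull.
\end{itemize}
Condition (A0) allows any finite mixture of non-degenerate Gaussians. Condition (A1) ensures that every class occurs.

The \emph{label} $y=y(x)$ is the index $k$ maximizing $\theta^k\cdot x$, which is unique for almost every $x$. Define $z_{jk}(x)\in\cW$ by $\ip{W}{z_{jk}(x)}=(W^j-W^k)\cdot x$, and abbreviate $z_k:=z_{y(x)k}(x)$. The cross-entropy loss, the softmax probabilities and the negative gradient are
\[ \ell(W,x):=\log\sum_ke^{-\ip{W}{z_k}},\qquad p_k:=e^{-\ip{W}{z_k}-\ell(W,x)},\qquad G(W,x):=\sum_kp_kz_k. \]
The population loss $L(W):=\Exp[\ell(W,\xi)]$ is convex, and $\nabla L(W)=-\Exp[G(W,\xi)]$ is Lipschitz. Say that $W$ \emph{misclassifies} $x$ if $\ip{W}{z_k}\le0$ for some $k\ne y(x)$. Let $\cE(W)$ be the probability that $W$ misclassifies $\xi$.

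Given $W_0\in\cW$ and deterministic steps $\eta_t>0$, online SGD is the process
\begin{equation}\label{sgd}
W_{t+1}=W_t+\eta_tG(W_t,\xi_{t+1}).
\end{equation}
We write $\F_t:=\sigma(\xi_1,\ldots,\xi_t)$.

The limits are expressed in terms of the decision boundaries. For $j\ne k$ let $\Pi_{jk}$ be the hyperplane $(\theta^j-\theta^k)^\perp$, with Lebesgue measure $dS$, and set
\[ F_{jk}:=\{x\in\Pi_{jk}:\theta^j\cdot x>\theta^l\cdot x\text{ for all }l\ne j,k\},\qquad m_{jk}:=\int_{F_{jk}}f\,dS. \]
Write $j\sim k$ if $F_{jk}\ne\emptyset$, that is, if $\theta^j,\theta^k$ span an edge of the convex hull. Then $F_{jk}$ is a relatively open cone, so $m_{jk}>0$.

Let $\cD$ be the linear space of $W\in\cW$ such that, for all $j\sim k$, we have $W^j-W^k=b_{jk}(\theta^j-\theta^k)$ for some $b_{jk}\in\R$. Let $\cC\subset\cD$ be the cone on which all $b_{jk}>0$. Define the \emph{boundary energy} by
\[ \Phi(W):=\frac{\pi^2}{6}\sum_{j<k,\ j\sim k}\frac{m_{jk}}{\|W^j-W^k\|}\qquad(W\in\cC), \]
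with $\Phi:=\infty$ off $\cC$. It is convex and blows up at the relative boundary of $\cC$. Hence
\begin{equation}\label{Udef}
W\mapsto\Phi(W)+\tfrac16\|W\|^2
\end{equation}
has a unique minimizer $U\in\cC$. Our first result gives the one-third law for every teacher satisfying (A1).

\begin{theo}\label{thm:small}
Suppose that (A0) and (A1) hold, and let $W_0\in\cW$ be arbitrary.
\begin{itemize}
\item[(i)] If $\eta_t\to0$ and $H_t:=1+\sum_{i<t}\eta_i\to\infty$, then $H_t^{-1/3}W_t\to U$ in mean square, and
\[ \frac1{H_t}\sum_{i<t}\eta_i\,\Exp\bigl|H_i^{1/3}L(W_i)-\Phi(U)\bigr|\to0. \]
\item[(ii)] If instead $\dot W_t=-\nabla L(W_t)$, then $t^{-1/3}W_t\to U$ and $t^{1/3}L(W_t)\to\Phi(U)$.
\end{itemize}
\end{theo}

For linear models with exact labels, this proves the universality predicted in \cite{llpg}. The input law affects only the constants, and only through the numbers $m_{jk}$.

With a constant step the noise survives in the limit. Here we need the teacher to be determined, up to scale, by its labels.
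\begin{itemize}
\item[(A2)] We have $\cD=\R\Theta$.
\end{itemize}
This always holds for $K\le3$; see Section \ref{sec:rigid} for larger $K$. Let $\cV:=\Theta^\perp\subset\cW$, and write
\[ W_t=R_t\Theta+V_t,\qquad R_t\in\R,\quad V_t\in\cV. \]
Define a finite measure $\nu$ on $\cV$ by summing over ordered pairs:
\[ \int g\,d\nu:=\sum_{(j,k):\,j\sim k}\frac1{\|\theta^j-\theta^k\|}\int_{F_{jk}}g(z_{jk}(x))f(x)\,dS(x). \]
It is symmetric under $z\mapsto-z$ and has all moments. For $v\in\cV$ put
\[ Qv:=\int\ip vz\,z\,\nu(dz),\quad\Lambda(v):=\Phi(\Theta)+\tfrac14\ip v{Qv},\quad\Gamma(v):=\tfrac12\int|\ip vz|\,\nu(dz). \]
Any $v$ orthogonal to the support of $\nu$ lies in $\cD$. So under (A2) this support spans $\cV$, and $Q$ is positive definite.

Set $h(a):=\log(1+e^{-a})$ and $q(a):=-h'(a)=(1+e^a)^{-1}$. Let $N$ be a Poisson random measure on $(0,\infty)\times\cV\times\R$ with intensity $ds\,\nu(dz)\,da$. For $\eta>0$ consider the jump process
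\begin{equation}\label{sde}
X_s=X_0+\eta\int_{(0,s]\times\cV\times\R}\1\{a>\ip{X_{s'-}}z\}\,q(a)\,z\,N(ds',dz,da).
\end{equation}
Lemma \ref{lm:X} below shows that, under (A2), it has a unique invariant law $\mu$, with finite second moment. Set
\[ \lambda:=\bigl(3\eta\,\mu(\Lambda)\bigr)^{1/3}. \]
Let $M_t$ be the number of $i<t$ for which $W_i$ misclassifies $\xi_{i+1}$. We have the following strong law.

\begin{theo}\label{thm:lln}
Suppose that (A0)--(A2) hold and $\eta_t\equiv\eta\in(0,\infty)$. Then for any $W_0\in\cW$, a.s.,
\[ \frac{W_t}{t^{1/3}}\to\lambda\Theta,\qquad\frac1{t^{2/3}}\sum_{i<t}L(W_i)\to\frac{3\mu(\Lambda)}{2\lambda},\qquad\frac{M_t}{t^{2/3}}\to\frac{3\mu(\Gamma)}{2\lambda}>0. \]
Moreover, a.s., $\|V_t\|=o(t^\eps)$ for every $\eps>0$.
\end{theo}

For bounded inputs and small steps, regret bounds such as those of \cite{zhang} give an upper bound of order $t^{2/3}$ on the expected cumulative loss. Theorem \ref{thm:lln} gives exact asymptotics without either restriction. Since $\mu(\Lambda)>\Phi(\Theta)$, the constant is strictly larger than gradient flow would suggest.

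Next we describe a single iterate, writing $\tod$ for convergence in law.

\begin{theo}\label{thm:law}
Under the conditions of Theorem \ref{thm:lln}, $V_t\tod V_\infty$, where $V_\infty$ has law $\mu$. Furthermore,
\[ t^{1/3}\bigl(L(W_t),\cE(W_t)\bigr)\tod\lambda^{-1}\bigl(\Lambda(V_\infty),\Gamma(V_\infty)\bigr), \]
and neither coordinate of the limit is constant.
\end{theo}

Thus both exponents found in \cite{ktr} hold well beyond the solvable model, although in fixed dimension their prefactors are random. The error $t^{-1/3}$ comes from the fluctuations of $V_t$, and can be reduced by averaging the iterates in the manner of Polyak and Juditsky \cite{pj}.

\begin{theo}\label{thm:avg}
In addition to the conditions of Theorem \ref{thm:lln}, suppose that $f$ is $C^1$, with $\sup_x\|x\|^n\|\nabla f(x)\|<\infty$ for every $n$. Then, a.s., for every $\eps>0$,
\[ \cE\Bigl(\frac1t\sum_{i<t}W_i\Bigr)=O(t^{-2/3+\eps}). \]
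\end{theo}

\subsection{Further remarks on (A2)}
\label{sec:rigid}

Condition (A2) says that the convex hull of the $\theta^k$ is indecomposable under Minkowski addition. As shown by Shephard \cite{shephard}, this holds when all two-dimensional faces are triangles. Indeed, the three coefficients $b_{jk}$ around a triangle must agree, and any two edges are linked by a chain of two-dimensional faces.

So (A2) holds for affinely independent $\theta^k$, and in particular for orthonormal teacher vectors after centring and scaling. It also holds a.s., for any $K$, if $d\ge3$ and the teacher vectors are independent and uniform on a sphere.

\subsection{Open problems and paper outline}

We do not know the limiting direction for constant steps when (A2) fails. The averaged drift along $\cC$ then has no evident gradient structure. It would also be interesting to treat labels with a small amount of noise, adaptive optimizers, or non-linear models, none of which is covered here.

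Section \ref{sec:ex} contains the examples. The proofs occupy Section \ref{sec:proofs}: after an overview and the estimates of Section \ref{sec:layer}, we prove the four theorems in order.

\section{Applications}
\label{sec:ex}

\subsection{Logistic regression}

Let $K=2$ and $\theta^1=-\theta^2=\mathbf e/\sqrt2$ for a unit vector $\mathbf e$. Then $w_t:=W_t^1-W_t^2$ performs SGD for logistic regression, with steps $2\eta_t$ and labels given by the sign of $\mathbf e\cdot\xi$. Let $m$ be the density of $\mathbf e\cdot\xi$ at $0$, so that $\Phi(\Theta)=\pi^2m/(6\sqrt2)$.

For vanishing steps, Theorem \ref{thm:small} gives $H_t^{-1/3}w_t\to(\pi^2m)^{1/3}\mathbf e$. For a constant step, Theorem \ref{thm:lln} gives
\[ t^{-1/3}w_t\to\Bigl(\eta m\bigl(\pi^2+3\Exp[((V_\infty^1-V_\infty^2)\cdot\xi')^2]\bigr)\Bigr)^{1/3}\mathbf e,\quad\text{a.s.} \]
Here $\xi'$ is independent of $V_\infty$ and has density $f/m$ on $\mathbf e^\perp$.

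\subsection{Classification by quadrant}

Let $d=2$ and $K=4$, and let the $\theta^k$ be the corners of a rectangle with sides parallel to the axes. The label is the quadrant containing $x$. The cone $\cC$ consists of all rectangles $(\pm\alpha_1,\pm\alpha_2)$ with $\alpha_1,\alpha_2>0$, so (A2) fails.

If $f_i$ is the density at $0$ of the $i$th coordinate of $\xi$, then (\ref{Udef}) becomes
\[ \frac{\pi^2}{12}\Bigl(\frac{f_1}{\alpha_1}+\frac{f_2}{\alpha_2}\Bigr)+\frac23(\alpha_1^2+\alpha_2^2). \]
The minimum is at $\alpha_i=(\pi^2f_i/16)^{1/3}$. By Theorem \ref{thm:small}, the learnt rectangle has limiting aspect ratio $(f_1/f_2)^{1/3}$, whatever the aspect ratio of the teacher.

\section{Proofs of theorems}
\label{sec:proofs}

\subsection{Overview of the proofs}

In Section \ref{sec:layer} we reduce expectations to integrals over the decision boundaries. Theorem \ref{thm:small} then follows from convexity, by comparing $W_t$ with the moving point $H_t^{1/3}U$.

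For a constant step, $R_t$ has drift close to $\eta\Lambda(V_t)R_t^{-2}$. We pass to a power of $R_t$ whose drift is constant on average, and show that the martingale in its Doob decomposition is of lower order. This technique was used by Menshikov and Wade \cite{mw} for drifts of order $x^{-\beta}$, $\beta\in[0,1)$. Here it has to be applied in the random clock $\sum_{i<t}1/R_i$, in which $V_t$ approximately follows (\ref{sde}). We average over $V_t$ by an approximate Poisson equation, a standard device in stochastic approximation \cite{bmp}.

Throughout, $c$ and $C$ are positive finite constants whose values may vary. They may depend on the model, on $W_0$ and the steps, and on any fixed exponents or test functions.

\subsection{Boundary-layer estimates}
\label{sec:layer}

This section uses only (A0) and (A1). Put $u_k:=\ip\Theta{z_k}\ge0$ and $\delta(x):=\min_{k\ne y}u_k$. The cones
\[ C_{jk}:=\{x:\theta^j\cdot x>\theta^k\cdot x,\ \text{and }\theta^k\cdot x>\theta^l\cdot x\text{ for all }l\ne j,k\} \]
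partition $\R^d$ up to a null set. Let $n_{jk}:=(\theta^j-\theta^k)/\|\theta^j-\theta^k\|^2$. For $r>0$, a linear change of variables gives
\begin{equation}\label{cov}
r\,\Exp[\psi(\xi)]=\sum_{j\ne k}\frac1{\|\theta^j-\theta^k\|}\int_{\Pi_{jk}}\int_0^\infty(\1_{C_{jk}}f\psi)\Bigl(x+\frac urn_{jk}\Bigr)\,du\,dS(x).
\end{equation}
The point $x+un_{jk}/r$ has norm at least $\|x\|$. If it lies in $C_{jk}$, then $r\delta=u$ there.

No three vertices of a polytope are collinear, so $\theta^j-\theta^l$ is not orthogonal to $\Pi_{jk}$ when $l\ne j,k$. Hence, for almost every $x\in\Pi_{jk}$ and all $u>0$,
\begin{equation}\label{ind}
\1_{C_{jk}}(x+un_{jk}/r)\to\1_{F_{jk}}(x),\quad\text{as }r\to\infty.
\end{equation}

\begin{lm}\label{lm:layer}
Suppose that $|\psi_r(x)|\le C(1+\|x\|)^n(1+r\delta(x))^{-2}$. Then $\Exp|\psi_r(\xi)|\le C/r$ for all $r>0$. Suppose also that, along a sequence $r\to\infty$, we have $\psi_r(x+un_{jk}/r)\to\psi(z_{jk}(x),u)$ for all $j\sim k$ and almost all $(x,u)\in F_{jk}\times(0,\infty)$. Then
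\[ r\,\Exp[\psi_r(\xi)]\to\int\!\!\int_0^\infty\psi(z,u)\,du\,\nu(dz). \]
\end{lm}
\begin{proof}
By (A0), the integrand in (\ref{cov}) is bounded by the integrable function $C(1+\|x\|)^{-d}(1+u)^{-2}$. Apply (\ref{ind}) and dominated convergence.
\end{proof}

We need two more pieces of notation. Let $L_0(W):=\Exp[\max_k(-\ip W{z_k})]$, so that $0\le L_0\le L$. For Lipschitz $g:\cV\to\R$, let
\[ \cA g(v):=\int\!\!\int_{\ip vz}^\infty\bigl(g(v+\eta q(a)z)-g(v)\bigr)\,da\,\nu(dz). \]
Since $\int_a^\infty q=h(a)\le1+|a|$, the function $\cA g$ is continuous, and $|\cA g(v)|\le C\,{\rm Lip}(g)(1+\|v\|)$.

\begin{lm}\label{lm:est}
Let $W=r\Theta+v$ with $r>0$ and $v\in\cV$, and set $\rho:=r/(1+\|v\|)$. Write $G=G(W,\xi)$, and let $G^\perp$ be its projection onto $\cV$.
\begin{itemize}
\item[(i)] For each $n\ge1$,
\[ \Exp\|G\|^n\le\frac C\rho,\quad\Exp[\ip G\Theta^n]\le\frac C{\rho^{n+1}},\quad L(W)\le\frac{C(1+\|v\|)}\rho,\quad\cE(W)\le\frac{C\|v\|}r. \]
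\item[(ii)] As $r\to\infty$, uniformly over bounded sets of $v$ and over $g$ with ${\rm Lip}(g)\le1$,
\begin{gather*}
rL(W)\to\Lambda(v),\qquad rL_0(W)\to\tfrac14\ip v{Qv},\qquad r\cE(W)\to\Gamma(v),\\
r^2\Exp\ip G\Theta\to\Lambda(v),\qquad r\,\Exp[g(v+\eta G^\perp)-g(v)]-\cA g(v)\to0.
\end{gather*}
\end{itemize}
\end{lm}
\begin{proof}
For $a,b\ge0$, both $q(a-b)$ and $h(a-b)/(1+b)$ are at most
\begin{equation}\label{elem}
\min(1,e^{b-a})\le e^{1-a/(1+b)}.
\end{equation}
Take $a=ru_k$ and $b=2\|v\|\|x\|$, so that $\ip W{z_k}\ge a-b$ and $1+b\le2(1+\|v\|)(1+\|x\|)$. For $k\ne y$ and any $n$, we obtain
\begin{gather}
p_k\le q(\ip W{z_k})\le C(1+\|x\|)^n(1+\rho u_k)^{-n},\label{pk}\\
\ell(W,x)\le\sum_{k\ne y}h(\ip W{z_k})\le C(1+\|v\|)(1+\|x\|)^3(1+\rho\delta)^{-2}.\nonumber
\end{gather}
By (\ref{pk}), both $\|G\|$ and $\rho\ip G\Theta=\rho\sum_kp_ku_k$ are at most $C(1+\|x\|)^3(1+\rho\delta)^{-2}$. Lemma \ref{lm:layer} now gives the first three bounds in (i). The last is trivial if $v=0$. Otherwise, put $\rho':=r/(2\|v\|)$. Misclassification forces $\rho'\delta\le\|x\|$, and the indicator of this event is at most $(1+\|x\|)^2(1+\rho'\delta)^{-2}$.

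For (ii) we may take $g(0)=0$. By compactness and continuity of the limits, it is enough to consider sequences along which $r\to\infty$, $v$ converges, and $g$ converges locally uniformly. Fix $x\in F_{jk}$ and $u>0$, and put $z=z_{jk}(x)$ and $a=u+\ip vz$, with $v$ the limit. At the point $x+un_{jk}/r$ we have $\ip W{z_k}\to a$, while $ru_l\to\infty$ for $l\ne j,k$. Hence
\[ \ell\to h(a),\qquad\max_l(-\ip W{z_l})\to a^-,\qquad G\to q(a)z,\qquad r\ip G\Theta\to uq(a). \]
The indicator of misclassification tends to $\1\{a<0\}$ if $a\ne0$. The bounds above let us apply Lemma \ref{lm:layer} to each quantity.

It remains to evaluate the integrals. Integration by parts gives
\[ I(b):=\int_0^\infty h(u+b)\,du=\int_0^\infty uq(u+b)\,du. \]
The even function $I(b)+I(-b)$ has second derivative $q(b)+q(-b)=1$, and so equals $\pi^2/6+b^2/2$. Also $\int_0^\infty(u+b)^-du=(b^-)^2/2$ and $\int_0^\infty\1\{u+b<0\}\,du=b^-$. Now use the symmetry of $\nu$ and the identity $\pi^2\nu(\cV)/12=\Phi(\Theta)$.
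\end{proof}

Since $h(b)-h(-b)=-b$, the symmetry of $\nu$ also gives
\begin{equation}\label{linear}
\int\!\!\int_0^\infty q(u+\ip vz)\,z\,du\,\nu(dz)=\int h(\ip vz)\,z\,\nu(dz)=-\tfrac12Qv.
\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}

The rescaled loss $\Phi_r(W):=rL(rW)$ is convex. We first show that it converges to $\Phi$ in the variational sense, and that the loss controls the noise.

\begin{lm}\label{lm:gamma}
Suppose that (A0) and (A1) hold.
\begin{itemize}
\item[(i)] If $W\in\cC$, then $\Phi_r(W)\to\Phi(W)$ as $r\to\infty$.
\item[(ii)] If $W_{(r)}\to W\in\cW$ along a sequence $r\to\infty$, then $\liminf\Phi_r(W_{(r)})\ge\Phi(W)$.
\item[(iii)] For all $W\in\cW$, $\Exp\|G(W,\xi)\|^2\le CL(W)$.
\end{itemize}
\end{lm}
\begin{proof}
(i) A vertex of a polytope that does not maximize a linear functional has a neighbour where the functional is larger. So if $x$ has a unique label $y$, every other index is joined to $y$ by a path of edges along which $\theta^k\cdot x$ strictly increases. For $W\in\cC$, $W^k\cdot x$ strictly increases along the same path. Thus $W$ gives the same labels as $\Theta$. It therefore satisfies (A1), and has the same closed label cones and the same sets $F_{jk}$. Apply Lemma \ref{lm:est}(ii) with teacher $W/\|W\|$ and $v=0$.

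(ii) Fix $j\sim k$ and $x\in F_{jk}$. Put $a_r:=r(W_{(r)}^j-W_{(r)}^k)\cdot x$ and $b_r:=(W_{(r)}^j-W_{(r)}^k)\cdot n_{jk}$, and let $b:=\lim b_r$. For fixed $u>0$ and large $r$, the loss of $rW_{(r)}$ at $x\pm un_{jk}/r$ is at least $h(b_ru\pm a_r)$. By (\ref{ind}) and Fatou's lemma, the terms $(j,k)$ and $(k,j)$ in (\ref{cov}) together have lower limit at least
\[ \frac1{\|\theta^j-\theta^k\|}\int_{F_{jk}}f(x)\int_0^\infty\liminf_r\bigl(h(b_ru+a_r)+h(b_ru-a_r)\bigr)\,du\,dS(x). \]
If $W^j-W^k$ is not a multiple of $\theta^j-\theta^k$, then $|a_r|\to\infty$ for almost every $x$, and this expression is infinite. Otherwise $W^j-W^k=b(\theta^j-\theta^k)$, and the inner integrand is at least $2h(bu)$, by convexity. Its integral is $\pi^2/(6b)$ if $b>0$, and is infinite if $b\le0$. Sum over the edges.

(iii) We have $\|G\|^2\le2\|x\|^2(1-p_y)\le2\|x\|^2\min(1,\ell)$. For a unit vector $\mathbf e$, the function $a\mapsto\ell(W,a\mathbf e)$ on $(0,\infty)$ is either non-increasing or everywhere at least $\log2$. In both cases, $\min(1,\ell(W,a\mathbf e))\le2\ell(W,a'\mathbf e)$ for $a'\le a$. Choose $a_0$ such that $f\ge c$ on the ball of radius $a_0$. Splitting the integral at $a_0$, we find that
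\[ \int_0^\infty a^{d+1}f(a\mathbf e)\min(1,\ell(W,a\mathbf e))\,da\le C\int_0^{a_0}a^{d-1}f(a\mathbf e)\,\ell(W,a\mathbf e)\,da. \]
Integrate over $\mathbf e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The gradient of $\Phi$ at $U$ within $\cD$ is $-U/3$. Hence $\Phi(W)\ge\Phi(U)-\ip U{W-U}/3$ for all $W\in\cW$. Consider the convex function
\[ \Psi_r(W):=\Phi_r(W)-\Phi_r(U)+\tfrac13\ip U{W-U}, \]
and let $-\eps_r\le0$ be its minimum on $\{\|W-U\|\le1\}$. By compactness and Lemma \ref{lm:gamma}(i) and (ii), $\eps_r\to0$. Since $\Psi_r(U)=0$, convexity gives
\[ B_r(W):=\Psi_r(W)+\eps_r(1+\|W-U\|)\ge0\quad\text{for all }W\in\cW. \]
Set $r_t:=H_t^{1/3}$, $S_t:=\|W_t/r_t-U\|$ and $B^*_t:=B_{r_t}(W_t/r_t)$. Then
\begin{equation}\label{lossB}
|r_tL(W_t)-\Phi(U)|\le B^*_t+CS_t+o(1).
\end{equation}
Here and in the rest of this proof, the $o(1)$ terms are deterministic.

Let $Y_t:=W_t-r_tU$. By convexity, $-\ip{\nabla L(W_t)}{Y_t}\le L(r_tU)-L(W_t)$. Also $r_{t+1}-r_t=(1+O(\eta_t))\eta_t/(3r_t^2)$. Expanding the square and using Lemma \ref{lm:gamma}(iii), we get
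\begin{align*}
\Exp[\|Y_{t+1}\|^2-\|Y_t\|^2\mid\F_t]&\le\frac{\eta_t}{r_t}\Bigl(-2\Psi_{r_t}(W_t/r_t)+C\eta_t\bigl(1+S_t+r_tL(W_t)\bigr)\Bigr)\\
&\le\frac{\eta_t}{r_t}\bigl(-B^*_t+o(1)(1+S_t^2)\bigr),
\end{align*}
for large $t$, by (\ref{lossB}). Now $\|Y_t\|=r_tS_t$ and $\sum_{i<t}\eta_i/r_i=O(r_t^2)$. So for any $\eps>0$ there are $t_0$ and $C_\eps$ such that, for $t>t_0$,
\[ r_t^2\Exp[S_t^2]+\sum_{t_0\le i<t}\frac{\eta_i}{r_i}\Exp[B^*_i]\le C_\eps+\eps r_t^2\Bigl(1+\max_{i<t}\Exp[S_i^2]\Bigr). \]
Taking $\eps=1/2$ shows that $\Exp[S_t^2]$ is bounded. Letting $\eps\to0$ then shows that $\Exp[S_t^2]\to0$ and, since $r_i\le r_t$, that $\sum_{i<t}\eta_i\Exp[B^*_i]=o(r_t^3)$. With (\ref{lossB}) this proves (i).

For (ii), take $r_t=(1+t)^{1/3}$. The same convexity inequality gives
\[ \frac d{dt}\|Y_t\|^2\le-\frac2{r_t}\Psi_{r_t}(W_t/r_t). \]
Arguing as above, $S_t\to0$ and $\int_0^t|r_sL(W_s)-\Phi(U)|\,ds=o(t)$. As $L(W_t)$ is non-increasing, it lies between its averages over $[t,(1+\eps)t]$ and $[(1-\eps)t,t]$. Hence $t^{1/3}L(W_t)\to\Phi(U)$.
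\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}

From now on (A0)--(A2) hold and $\eta_t\equiv\eta$. Put $\phi_n(v):=(1+\|v\|^2)^n$.

We use Harris's theorem in the following form \cite[Theorem 1.5]{hms}. Suppose that a Markov semigroup satisfies $P_s\phi_1\le e^{-cs}\phi_1+C$. Suppose also that, for each $b$, the total variation distance between $P_1(v,\cdot)$ and $P_1(v',\cdot)$ is bounded away from its maximal value over $\|v\|,\|v'\|\le b$. Then there is a unique invariant law $\mu$, and
\begin{equation}\label{mix}
\|P_s(v,\cdot)-\mu\|_{\rm TV}\le Ce^{-cs}\phi_1(v).
\end{equation}

\begin{lm}\label{lm:X}
Equation (\ref{sde}) defines a Markov process, whose semigroup $(P_s)$ has the following properties.
\begin{itemize}
\item[(i)] If $g$ is bounded and Lipschitz, then ${\rm Lip}(P_sg)\le e^{Cs}{\rm Lip}(g)$, and $\partial_sP_sg(v)=\cA P_sg(v)$ is jointly continuous in $(s,v)$.
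\item[(ii)] There is a unique invariant law $\mu$. It satisfies (\ref{mix}) and $\mu(\phi_1)<\infty$, and has a non-zero absolutely continuous part.
\end{itemize}
\end{lm}
\begin{proof}
The integrand in (\ref{sde}) has linear growth in $L^1(\nu\otimes da)$. It is also Lipschitz in this space, since
\[ \int\!\!\int\bigl|\1\{a>\ip vz\}-\1\{a>\ip{v'}z\}\bigr|\,q(a)\|z\|\,da\,\nu(dz)\le\|v-v'\|\int\|z\|^2\nu(dz). \]
Picard iteration and Gronwall's inequality give a unique solution $X^v$ from each starting point $v$. It is Markov and $L^1$-continuous in $(s,v)$, and $\Exp\|X_s^v-X_s^{v'}\|\le e^{Cs}\|v-v'\|$. It\^o's formula gives $\partial_sP_sg=P_s\cA g$, which is jointly continuous. Applying this at time $0$ to the Lipschitz function $P_sg$ gives $\partial_sP_sg=\cA P_sg$. This proves (i).

By (\ref{linear}), the formula for $\cA$ gives
\[ \cA\phi_1(v)\le-\eta\ip v{Qv}+C(1+\|v\|)\le C-c\phi_1(v). \]
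After localization this yields $P_s\phi_1\le e^{-cs}\phi_1+C$. In particular, any invariant law integrates $\phi_1$.

It remains to check the overlap condition. Choose a basis of $\cV$ in the support of $\nu$. Let $Z_1,\ldots,Z_m$, where $m=2\dim\cV$, be small disjoint balls about the basis vectors and their negatives. If the balls are small enough, there is $c_0>0$ such that
\begin{equation}\label{support}
\sum_{i=1}^m\max\bigl(\ip w{\zeta_i},\tfrac12\ip w{\zeta_i}\bigr)\ge c_0\quad\text{for all unit }w\in\cV\text{ and all }\zeta_i\in Z_i.
\end{equation}
Given $b$, set $A:=(b+2)/c_0$ and $b':=b+2+A\sum_i\sup_{z\in Z_i}\|z\|$.

While $\|X\|\le b'$, a point of $N$ produces a jump if $a>b'\|z\|$, and produces none if $a<-b'\|z\|$. The region $\{|a|\le b'\|z\|\}$ has finite $\nu\otimes da$ measure, and $q(a)\|z\|$ is integrable over $\{a>b'\|z\|\}$. Fix $n$ so large that the sets
\[ J_i:=\{(z,a):z\in Z_i,\ A/(2n)<\eta q(a)<A/n\} \]
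have finite positive measure and lie in $\{a>b'\|z\|\}$. Let $\Omega_0$ be the event that, during $(0,1]$,
\begin{itemize}
\item $N$ has no points with $|a|\le b'\|z\|$;
\item $N$ has exactly $n$ points in each $J_i$;
\item the other points with $a>b'\|z\|$ satisfy $\sum\eta q(a)\|z\|<1$.
\end{itemize}
These three events are independent, and each has positive probability. On $\Omega_0$, the process started at any $v$ with $\|v\|\le b$ stays in the ball of radius $b'-1$ up to time $1$. So $X_1=v+\Sigma+\Sigma'$, where $\Sigma$ is the sum of the jumps from the $J_i$ and $\|\Sigma'\|<1$. Neither $\Sigma$ nor $\Sigma'$ depends on $v$.

Condition on $\Omega_0$, on $\Sigma'$, and on the marks $z$ of the $mn$ points. Then $\Sigma$ is a linear image of a vector with positive density on the cube $(A/(2n),A/n)^{mn}$. By (\ref{support}), the map is onto $\cV$, and the image of the cube is an open convex set with support function at least $Ac_0=b+2$. Therefore, given $\Omega_0$, the sum $\Sigma+\Sigma'$ has a density $\kappa$ that is positive almost everywhere on the ball of radius $b+1$. We have shown that
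\begin{equation}\label{minor}
P_1(v,dw)\ge\Pr[\Omega_0]\,\kappa(w-v)\,dw\qquad(\|v\|\le b).
\end{equation}
The integral $\int\min(\kappa(w-v),\kappa(w-v'))\,dw$ is positive and continuous on $\{\|v\|,\|v'\|\le b\}$, so it is bounded below there. Thus Harris's theorem applies. Integrating (\ref{minor}) against $\mu$, with $b$ large, gives the final assertion.
\end{proof}

We return to SGD. Since $\ip G\Theta\ge0$, the sequence $R_t$ is non-decreasing. Define
\[ \hR_t:=\max(R_t,1),\qquad\tau_t:=\sum_{i<t}1/\hR_i. \]
Note that $\tau_{t+1}$ is $\F_t$-measurable. Also $\hR_t\le C+C\sum_{i\le t}\|\xi_i\|=O(t)$, so $\tau_t\to\infty$, a.s. Comparison with an integral gives, for each $a>1$, the deterministic bound
\begin{equation}\label{clock}
\sum_{t\ge0}\hR_t^{-1}\tau_{t+1}^{-a}\le C.
\end{equation}
The next lemma establishes the stability of $V_t$ from any starting point.

\begin{lm}\label{lm:stab}
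Let $n\ge1$ be an integer.
\begin{itemize}
\item[(i)] For all $t$, $\displaystyle\Exp[\phi_n(V_{t+1})-\phi_n(V_t)\mid\F_t]\le\frac{C-c\phi_n(V_t)}{\hR_t+\|V_t\|}$.
\item[(ii)] A.s., $\|V_t\|=o(\tau_t^\eps)$ for every $\eps>0$.
\item[(iii)] If $Y$ is adapted and $\Exp[(Y_{t+1}-Y_t)^2\mid\F_t]\le C\phi_n(V_t)/\hR_t$ for all $t$, then
\[ Y_t=\sum_{i<t}\Exp[Y_{i+1}-Y_i\mid\F_i]+o(\tau_t),\quad\text{a.s.} \]
\item[(iv)] A.s., $\limsup_t\tau_t^{-1}\sum_{i<t}\phi_n(V_i)/\hR_i\le C$, and $R_t\to\infty$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Since $Q$ is positive definite, Lemma \ref{lm:est}(ii) gives $r_0\ge1$ such that $L_0(r\Theta+v)\ge c/r$ for $\|v\|=1$ and $r\ge r_0$. The function $L_0$ is positively homogeneous, and $L_0(r\Theta+v)$ is non-increasing in $r$. Hence
\[ L(W_t)\ge L_0\bigl((\hR_t+r_0\|V_t\|)\Theta+V_t\bigr)\ge\frac{c\|V_t\|^2}{\hR_t+\|V_t\|}. \]
Moreover $L(R_t\Theta)\le C/\hR_t$, by Lemma \ref{lm:est}(i) and the bound $R_t\ge R_0$. Writing $G=G(W_t,\xi_{t+1})$, convexity now gives
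\[ \Exp[\ip G{V_t}\mid\F_t]\le L(R_t\Theta)-L(W_t)\le\frac{C(1+\|V_t\|)-c\|V_t\|^2}{\hR_t+\|V_t\|}. \]
Lemma \ref{lm:est}(i) and the bound $\|G\|\le2\|\xi_{t+1}\|$ give, for each $m\ge1$,
\begin{equation}\label{noise}
\Exp[\|G\|^m\mid\F_t]\le C\min\Bigl(1,\frac{1+\|V_t\|}{\hR_t}\Bigr)\le\frac{C(1+\|V_t\|)}{\hR_t+\|V_t\|}.
\end{equation}
To obtain (i), insert these estimates, with $w=\eta G^\perp$, into the Taylor bound
\[ \phi_n(v+w)-\phi_n(v)\le\phi_{n-1}(v)\bigl(2n\ip vw+C\|w\|^2+C\|w\|^{2n}\bigr). \]

(ii) By (i), the process $\phi_n(V_t)\tau_t^{-2}-C\sum_{i<t}\hR_i^{-1}\tau_{i+1}^{-2}$, $t\ge1$, is a supermartingale. By (\ref{clock}) it is bounded below, so it converges a.s. Thus $\|V_t\|=O(\tau_t^{1/n})$ for every $n$.

(iii) By (ii) and (\ref{clock}), $\sum_t\tau_{t+1}^{-2}\Exp[(Y_{t+1}-Y_t)^2\mid\F_t]<\infty$, a.s. The martingale convergence theorem and Kronecker's lemma show that the martingale part of $Y$ is $o(\tau_t)$.

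(iv) By (\ref{noise}), part (iii) applies to $Y_t=\phi_{n+1}(V_t)\ge0$. The first claim follows from (i), because $\phi_{n+1}(v)/(\hR_i+\|v\|)\ge c\phi_n(v)/\hR_i$.

In particular, $V_t$ visits a fixed ball infinitely often. So on $\{\sup_tR_t<\infty\}$, $W_t$ visits some compact set infinitely often. The function $W\mapsto\Exp[\min(1,\eta\ip{G(W,\xi)}\Theta)]$ is continuous and strictly positive. On this event, therefore,
\[ \sum_t\Exp[\min(1,R_{t+1}-R_t)\mid\F_t]=\infty. \]
L\'evy's form of the Borel--Cantelli lemma then gives $R_t\to\infty$, so the event is null.
\end{proof}

Call a random sequence $(e_i)$ \emph{negligible} if, a.s., $|e_i|\le C\phi_n(V_i)$ for some $n$ and all large $i$, and $e_i\1\{\|V_i\|\le b\}\to0$ for every $b$. By Lemma \ref{lm:stab}(iv), applied with exponent $n+1$, such a sequence satisfies
\begin{equation}\label{negl}
\sum_{i<t}e_i/\hR_i=o(\tau_t),\quad\text{a.s.}
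\end{equation}

\begin{lm}\label{lm:erg}
If $g$ is bounded and Lipschitz, or $g\in\{\Lambda,\Gamma\}$, then $\tau_t^{-1}\sum_{i<t}g(V_i)/\hR_i\to\mu(g)$, a.s.
\end{lm}
\begin{proof}
Let $g$ be bounded and Lipschitz, and let $T$ be a positive integer. By Lemma \ref{lm:X}(i), $\chi:=\int_0^T(1-s/T)P_sg\,ds$ is bounded and Lipschitz, and
\[ \cA\chi=g_T-g,\qquad\text{where }g_T:=\frac1T\int_0^TP_sg\,ds. \]
Since $R_i\to\infty$, Lemma \ref{lm:est} shows that $\hR_i\Exp[\chi(V_{i+1})-\chi(V_i)\mid\F_i]-\cA\chi(V_i)$ is negligible. By (\ref{noise}), Lemma \ref{lm:stab}(iii) applies to the bounded process $\chi(V_t)$. With (\ref{negl}), this gives
\[ \sum_{i<t}\bigl(g_T(V_i)-g(V_i)\bigr)/\hR_i=o(\tau_t),\quad\text{a.s.} \]
By (\ref{mix}), $|g_T-\mu(g)|\le C\phi_1/T$, with $C$ independent of $T$. Use Lemma \ref{lm:stab}(iv) and let $T\to\infty$.

For $g\in\{\Lambda,\Gamma\}$, the function $\min(g,b)$ is bounded and Lipschitz, and $0\le g-\min(g,b)\le C\phi_2/b$. Use Lemma \ref{lm:stab}(iv) again and let $b\to\infty$.
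\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
With $G=G(W_t,\xi_{t+1})$, we have
\[ R_{t+1}^2-R_t^2=2\eta R_t\ip G\Theta+\eta^2\ip G\Theta^2. \]
By Lemma \ref{lm:est}(i), the conditional second moment of this increment is at most $C(1+\|V_t\|)^5/\hR_t$; the bound is immediate when $R_0\le R_t<1$. By Lemma \ref{lm:est}, the sequence
\[ \hR_t\Exp[R_{t+1}^2-R_t^2\mid\F_t]-2\eta\Lambda(V_t) \]
is negligible. Lemmas \ref{lm:stab}(iii) and \ref{lm:erg} therefore give $R_t^2/\tau_t\to2\eta\mu(\Lambda)$, a.s. Consequently
\[ \tau_{t+1}^{3/2}-\tau_t^{3/2}\sim\frac{3\tau_t^{1/2}}{2R_t}\to\frac32\bigl(2\eta\mu(\Lambda)\bigr)^{-1/2}. \]
Summing, we obtain $R_t\sim\lambda t^{1/3}$ and $\tau_t\sim3t^{2/3}/(2\lambda)$. Together with Lemma \ref{lm:stab}(ii), this proves the statements about $W_t$ and $V_t$.

The sequences $\hR_iL(W_i)-\Lambda(V_i)$ and $\hR_i\cE(W_i)-\Gamma(V_i)$ are also negligible. So $\sum_{i<t}L(W_i)\sim\mu(\Lambda)\tau_t$ and $\sum_{i<t}\cE(W_i)\sim\mu(\Gamma)\tau_t$, where $\mu(\Gamma)>0$ by Lemma \ref{lm:X}(ii). Finally, Lemma \ref{lm:stab}(iii) gives $M_t=\sum_{i<t}\cE(W_i)+o(\tau_t)$.
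\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}

We compare the last steps of the chain with the semigroup $P_s$. Put $r_t:=\lambda t^{1/3}$, and for large $t_0$ let
\[ \sigma:=\inf\{t\ge t_0:R_t\notin[r_t/2,2r_t]\text{ or }\|V_t\|>r_t\}. \]
By Theorem \ref{thm:lln}, $\Pr[\sigma<\infty]\to0$ as $t_0\to\infty$. By Lemma \ref{lm:stab}(i), the numbers $a_t:=\Exp[\phi_1(V_t)\1\{\sigma>t\}]$ satisfy $a_{t+1}\le(1-c/r_t)a_t+C/r_t$ for $t\ge t_0$. Hence
\begin{equation}\label{tight}
\sup_{t\ge t_0}a_t<\infty.
\end{equation}

Fix a Lipschitz function $g$ with $|g|\le1$, and fix $T>0$. For large $t$, set $t':=t-\lfloor Tr_t\rfloor$ and $g_i:=P_{(t-i)/r_t}g$ for $t'\le i\le t$. Telescoping gives
\begin{equation}\label{tele}
\bigl|\Exp[g(V_t)-g_{t'}(V_{t'})]\bigr|\le4\Pr[\sigma<\infty]+\frac1{r_t}\sum_{i=t'}^{t-1}\Exp[|D_i|\1\{\sigma>i\}],
\end{equation}
where, by Lemma \ref{lm:X}(i),
\[ D_i:=r_t\Exp[g_{i+1}(V_{i+1})-g_{i+1}(V_i)\mid\F_i]-r_t\int_{(t-i-1)/r_t}^{(t-i)/r_t}\cA P_sg(V_i)\,ds. \]
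The functions $P_sg$, $s\le T$, are uniformly Lipschitz. So $|D_i|\le C(1+\|V_i\|)$ on $\{\sigma>i\}$, with $C$ depending on $T$.

On $\{\sigma>i,\ \|V_i\|\le b\}$, each of the two terms in $D_i$ is within $o(1)+C_b|r_t/R_i-1|$ of $\cA g_{i+1}(V_i)$, uniformly in $i$. This follows from Lemma \ref{lm:est}(ii) for the first term and Lemma \ref{lm:X}(i) for the second. Also $\max_{t'\le i\le t}|r_t/R_i-1|\to0$, a.s. By bounded convergence and (\ref{tight}), the expectations in the sum in (\ref{tele}) tend to $0$ uniformly in $i$. There are at most $Tr_t$ of them.

Applying (\ref{mix}) to $g_{t'}$, we conclude that
\[ \limsup_{t\to\infty}|\Exp[g(V_t)]-\mu(g)|\le6\Pr[\sigma<\infty]+Ce^{-cT}\sup_{t\ge t_0}a_t, \]
with $C$ independent of $T$. Let $T\to\infty$ and then $t_0\to\infty$, to obtain $V_t\tod V_\infty$.

The limit for the loss and the error follows from Lemma \ref{lm:est}(ii) and $R_t\sim r_t$. The level sets of $\Lambda$ and $\Gamma$ are Lebesgue-null, so by Lemma \ref{lm:X}(ii) neither coordinate is constant. \qed

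\subsection{Proof of Theorem \ref{thm:avg}}

By (\ref{linear}), the leading term in the drift of $V_t$ is exactly linear. We need a bound on the remainder.

\begin{lm}\label{lm:second}
Under the conditions of Theorem \ref{thm:avg}, for $r\ge1$ and $v\in\cV$,
\[ \bigl\|r\,\Exp[G(r\Theta+v,\xi)]+\tfrac12Qv\bigr\|\le C(1+\|v\|)^5/r. \]
\end{lm}
\begin{proof}
Fix $j\ne k$. For $x\in\Pi_{jk}$ and $u>0$ put $\tilde x:=x+un_{jk}/r$. Define
\[ \beta(x):=\min_{l\ne j,k}|(\theta^j-\theta^l)\cdot x|,\qquad J(x):=f(x)\,q(u+\ip v{z_{jk}(x)})\,z_{jk}(x), \]
where $\beta=\infty$ if $K=2$, and $J$ is regarded as a function on $\R^d$ for fixed $u$. We claim that
\begin{equation}\label{diff}
\bigl\|(\1_{C_{jk}}fG)(\tilde x)-\1_{F_{jk}}(x)J(x)\bigr\|\le\frac{C(1+\|v\|)^5}{(1+\|x\|)^d(1+u)^2}\Bigl(\frac1r+\frac1{(1+r\beta(x))^2}\Bigr).
\end{equation}
Let $C_1:=2\max_l\max(1,|(\theta^j-\theta^l)\cdot n_{jk}|)$. By (\ref{elem}) and (\ref{pk}), each term on the left of (\ref{diff}) has norm at most $C(1+\|v\|)^4(1+\|x\|)^{-d}(1+u)^{-4}$. This proves (\ref{diff}) when $r\beta(x)\le C_1u$.

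Suppose that $r\beta(x)>C_1u$. For $l\ne j,k$, the number $r(\theta^j-\theta^l)\cdot\tilde x$ then has the sign of $(\theta^j-\theta^l)\cdot x$, and has modulus at least $r\beta(x)/2>u$. So the two indicators in (\ref{diff}) agree, and we may assume that both equal $1$. At $\tilde x$ we have
\[ p_k=q(u+\ip v{z_{jk}(\tilde x)})\Bigl(1-\sum_{l\ne j,k}p_l\Bigr), \]
and hence $\|(fG)(\tilde x)-J(\tilde x)\|\le C\|\tilde x\|f(\tilde x)\sum_{l\ne j,k}p_l$. By (\ref{pk}) with $n=4$, this is bounded by the right side of (\ref{diff}). Finally, the mean value theorem, with $|q'|\le q$ and (\ref{elem}), gives
\[ \|J(\tilde x)-J(x)\|\le C(u/r)(1+\|v\|)^5(1+\|x\|)^{-d}(1+u)^{-4}. \]
This proves the claim.

Each linear functional in the definition of $\beta$ is non-zero on $\Pi_{jk}$. The right side of (\ref{diff}) therefore has integral at most $C(1+\|v\|)^5/r$ with respect to $du\,dS(x)$. Now compare (\ref{cov}) with (\ref{linear}).
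\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Write $\Delta_i:=V_{i+1}-V_i$. By Lemma \ref{lm:second},
\[ \frac\eta2Q\sum_{i<t}V_i=-\sum_{i<t}\hR_i\Delta_i+\sum_{i<t}\hR_i\bigl(\Delta_i-\Exp[\Delta_i\mid\F_i]\bigr)+O\Bigl(\sum_{i<t}\frac{(1+\|V_i\|)^5}{\hR_i}\Bigr). \]
We bound the three terms a.s., using Theorem \ref{thm:lln}. Since $\hR_i$ is monotone, summation by parts shows that the first is $O(t^{1/3+\eps})$. The second is a martingale whose increments have conditional second moments $O(i^{1/3+\eps})$, by (\ref{noise}). Martingale convergence and Kronecker's lemma show that it is $o(t^{2/3+\eps})$. The third is $O(t^{2/3+\eps})$.

As $Q$ is invertible, $t^{-1}\sum_{i<t}V_i=O(t^{-1/3+\eps})$. On the other hand, $t^{-1}\sum_{i<t}R_i\sim\frac34\lambda t^{1/3}$. The bound on $\cE$ in Lemma \ref{lm:est}(i) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baum} E.B. Baum, The perceptron algorithm is fast for nonmalicious distributions, \emph{Neural Comput.} {\bf 2} (1990) 248--260.

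\bibitem{bmp} A. Benveniste, M. M\'etivier and P. Priouret, \emph{Adaptive Algorithms and Stochastic Approximations}, Springer, Berlin, 1990.

\bibitem{br} M. Biehl and P. Riegler, On-line learning with a perceptron, \emph{Europhys. Lett.} {\bf 28} (1994) 525--530.

\bibitem{hms} M. Hairer, J.C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} {\bf 149} (2011) 223--259.

\bibitem{ktr} M. K\"uhn, Y. Thelge and B. Rosenow, A boundary-layer mechanism for one-third scaling in online softmax classification, arXiv:2605.22341 (2026).

\bibitem{llpg} Y. Liu, Z. Liu, C. Pehlevan and J. Gore, Universal one-third time scaling in learning peaked distributions, arXiv:2602.03685 (2026).

\bibitem{mw} M.V. Menshikov and A.R. Wade, Rate of escape and central limit theorem for the supercritical Lamperti problem, \emph{Stochastic Process. Appl.} {\bf 120} (2010) 2078--2099.

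\bibitem{nss} M.S. Nacson, N. Srebro and D. Soudry, Stochastic gradient descent on separable data: exact convergence with a fixed learning rate, in: \emph{Proc. 22nd International Conference on Artificial Intelligence and Statistics}, 2019.

\bibitem{pj} B.T. Polyak and A.B. Juditsky, Acceleration of stochastic approximation by averaging, \emph{SIAM J. Control Optim.} {\bf 30} (1992) 838--855.

\bibitem{shephard} G.C. Shephard, Decomposable convex polyhedra, \emph{Mathematika} {\bf 10} (1963) 89--95.

\bibitem{soudry} D. Soudry, E. Hoffer, M.S. Nacson, S. Gunasekar and N. Srebro, The implicit bias of gradient descent on separable data, \emph{J. Mach. Learn. Res.} {\bf 19} (2018) no.~70, 1--57.

\bibitem{zhang} T. Zhang, Solving large scale linear prediction problems using stochastic gradient descent algorithms, in: \emph{Proc. 21st International Conference on Machine Learning}, 2004.

\end{thebibliography}

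\end{document}
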